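\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{hyp}{Hypothesis}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\wW}{\mathcal{W}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\qQ}{\mathcal{Q}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\la}{\lambda}
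\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[Cutoff thermalization for anharmonic lattices]{Cutoff thermalization for
anharmonic lattices with degenerate noise in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove \textit{cutoff thermalization} in total variation for nonlinear,
non-reversible lattice diffusions with degenerate noise of fixed strength, as the
number $N$ of degrees of freedom grows. The drift is Lipschitz and has finite range,
the noise reaches each coordinate through a bounded number of interactions, and the
invariant Gibbs measure satisfies a logarithmic Sobolev inequality uniformly in the
boundary conditions. We assume no contraction, no monotonicity and no sign of the
curvature. For bounded initial data and after a time of order $\log\log N$, the total
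variation distance to equilibrium equals $\erf(\sqrt H/2)$, where $H$ is the relative
entropy, up to exponentially small errors in value and in time. This is the formula of
the Ornstein-Uhlenbeck process. It implies cutoff with a bounded window, in total
variation and in the Wasserstein distances of order $p\le2$, whenever thermalization
takes much longer than $\log\log N$. For bounded nonlinearities of any size we also
bound the window from every initial value. The results cover lattices of anharmonic
oscillators at any friction, with heat baths of arbitrarily small density. They also
give cutoff for the pinned quartic Fermi-Pasta-Ulam-Tsingou lattice in a Langevin bath
in dimension $d\le3$, at every temperature and every friction.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

A family of Markov processes has cutoff if its distance to equilibrium collapses in a
time window that is short compared with the time at which the collapse occurs. The
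notion goes back to card shuffling \cite{AD,DI}. For physical systems it is also called
cutoff thermalization.

Barrera, H\"ogele and Pardo \cite{BHP} point out the lack of general cutoff criteria for
non-reversible dynamics. They supply one, in the Wasserstein distance, for the linear
systems
\begin{equation}\label{eq:OU}
\ud X_t=-\qQ X_t\,\ud t+\varepsilon\,\ud L_t,\qquad \varepsilon\to0,
\end{equation}
where the L\'evy noise $L$ may be degenerate. Their physics examples include the damped
oscillator and a harmonic chain coupled to heat baths. For Brownian noise the mechanism
is easy to see. Near the cutoff time the law of $X_t$ is almost a translate of the
Gaussian equilibrium. For such a translate, the relative entropy $H$ determines the total
variation distance:
\begin{equation}\label{eq:erf}
\tv=\pP(H),\qquad \pP(h):=\erf\big(\sqrt h/2\big).
\end{equation}
Since $H$ decays exponentially, $\tv$ falls from near $1$ to near $0$ in a bounded time.

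The systems of statistical mechanics differ from \eqref{eq:OU} in three ways:
\begin{enumerate}
\item[(I)] the large parameter is the number $N$ of degrees of freedom;
\item[(II)] the temperature is fixed, so that the forces cannot be linearized;
\item[(III)] the damping may be weak and act on few coordinates, so that two solutions
driven by the same noise need not approach each other.
\end{enumerate}
The basic example is a lattice of anharmonic oscillators with Hamiltonian $\hH$ and
Langevin baths on a set $\bB$ of sites,
\begin{equation}\label{eq:osc}
\ud q_v=p_v\,\ud t,\qquad
\ud p_v=-\partial_{q_v}\hH\,\ud t
+\mathbf 1_{\bB}(v)\big(-\gamma p_v\,\ud t+\sqrt{2\gamma T}\,\ud B_v\big).
\end{equation}
Exponential decay of the entropy is not enough for cutoff here. It leaves open that half
of the probability mass thermalizes long before the other half.

We prove that \eqref{eq:erf} survives (I)--(III). Theorem~\ref{th:profile} establishes it,
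with explicit errors, for a general class of local diffusions with degenerate noise.
Corollary~\ref{cor:window} deduces cutoff from the product condition strengthened by a
factor $\log\log N$. Theorem~\ref{th:all} treats arbitrary initial values when the
nonlinearity is bounded. Section~\ref{s:phys} applies these results to \eqref{eq:osc},
including the Fermi-Pasta-Ulam-Tsingou (FPUT) lattice, whose forces are not Lipschitz.
To our knowledge these are the first total variation cutoff theorems for interacting
anharmonic Hamiltonian lattices in the thermodynamic limit.

Three lines of earlier work are close to ours. The first concerns nonlinear equations with
small noise in a fixed dimension, where the dynamics is linearized at a stable point; see
\cite{BJ,BHP2} and, for the underdamped Langevin equation, \cite{LRS}.

The second concerns criteria that do not depend on the dimension. Salez \cite{Sa} showed
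that the product condition implies cutoff for diffusions with non-negative curvature; see
\cite{PS1,Pe} for another proof and for extensions. Pedrotti and Salez \cite{PS2} bound the
window of any Markov process by the Poincar\'e constants of its time marginals, taken with
respect to the carr\'e du champ. For \eqref{eq:osc} the curvature is $-\infty$ and these
Poincar\'e inequalities fail, because the carr\'e du champ vanishes on functions of $q$.

The third is the work of Lubetzky and Sly \cite{LS1,LS2,LS3} on the Glauber dynamics of
discrete spins; see also \cite{YS}. From \cite{LS1,LS2} we take the idea of comparing the
system with a product of distant blocks, and the Gaussian approximation for such products.
Their reduction to blocks uses a coupling of all initial states which coalesces outside a
sparse set. It comes from monotonicity or from high temperature. We know of no such coupling
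for \eqref{eq:osc}.

Our replacement for the coupling is an entropy argument. Erasing thin corridors from the
lattice leaves almost independent blocks, and it costs an amount of entropy that is a tiny
fraction of the Fisher information. Thus either the blocks carry nearly all the entropy, and
\eqref{eq:erf} holds, or the Fisher information is huge, and the excess entropy is dissipated
almost at once. With degenerate noise the second alternative needs a regularization estimate
that is uniform in $N$. We prove it with time-dependent quadratic forms, a method due to
H\'erau and Villani \cite{He,Vi}; see \cite{GW,Mo} for related gradient bounds. The passage from
such bounds to Harnack inequalities and hypercontractivity follows \cite{BoGL,Wa}. Our condition
on the noise is a uniform version of the network condition in \cite{CEHR}.

The results have two limitations. The noise is Brownian and the invariant measure is a local
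Gibbs measure, so L\'evy noise and baths at unequal temperatures are not covered. Moreover, for
a general system we do not exclude that bounded initial data thermalize within a time
$O(\log\log N)$, in which case Corollary~\ref{cor:window} does not apply. For the cutoff
statements in Theorem~\ref{th:all}, Corollary~\ref{cor:pin} and Theorem~\ref{th:fput} we prove a
lower bound of order $\log N$, so these are unconditional.

Section~\ref{s:setup} contains the hypotheses and the regularization estimates. The main results
are stated in Section~\ref{s:main}. Section~\ref{s:phys} treats oscillator lattices, and
Section~\ref{s:conc} illustrates the hypotheses. The proofs of the main results are collected in
the appendix.

\section{\textbf{The setup}}\label{s:setup}

\subsection{\textbf{The lattice system $(X_t(x))_{t\ge0}$}}
Let $V\subset\ZZ^d$ be a finite set of $N\ge2$ sites. Distances in $\ZZ^d$ are taken in the
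maximum norm. On $\RR^V$ we write $|\cdot|$ for the Euclidean norm and its operator norm, and
$\|\cdot\|_\infty$ for the maximum norm and its operator norm. For $S\subset V$, the restriction
of a vector $y$ to $S$ is $y_S$, and the marginal of a law $\nu$ on $\RR^S$ is $\nu_S$. We study
\begin{equation}\label{eq:sde}
\ud X_t=b(X_t)\,\ud t+\sigma\,\ud B_t,\qquad X_0=x\in\RR^V,
\end{equation}
where $B$ is a standard Brownian motion in $\RR^V$ and $\sigma=\mathrm{diag}(\sigma_v)$ is
constant. The semigroup is $(P_t)$ and the law of $X_t$ is $\nu_t$. One number $K\ge2$ bounds
all the parameters.

\begin{hyp}[Locality]\label{h:loc}
The drift $b$ is $C^1$, and \eqref{eq:sde} has an invariant probability measure
$\mu(\ud y)=e^{-\Phi(y)}\ud y$ with $\Phi\in C^2$. We have $|\nabla b|\le K$ and
$|\nabla^2\Phi|\le K$. If the distance between $v$ and $w$ exceeds $K$, then
$\partial_wb_v=\partial_w\partial_v\Phi=0$.
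\end{hyp}

By time reversal \cite{HP}, the adjoint $P_t^*$ in $L^2(\mu)$ is the semigroup of \eqref{eq:sde}
with drift $b^*=-b-\sigma^2\nabla\Phi$. If $\nu=h\mu$, then $\nu P_t=(P^*_th)\mu$.

\subsection{\textbf{The degenerate noise $\sigma\,\ud B$}}

\begin{hyp}[Transmission of the noise in $k$ steps]\label{h:noise}
There is a partition $V=V_0\cup\dots\cup V_k$ such that $\sigma_v\in[1/K,K]$ on $V_0$ and
$\sigma_v=0$ elsewhere. Put $V_{<n}=V_0\cup\dots\cup V_{n-1}$. Every $v\in V_n$ with $n\ge1$ has a
parent $u=u(v)\in V_{<n}$ such that
\[
|\partial_ub_v|\ge1/K\ \text{ everywhere},\qquad
\partial_ub_w\equiv0\ \text{ for all }w\notin V_{<n}\cup\{v\}.
\]
\end{hyp}

Elliptic noise is the case $k=0$. Unless we say otherwise, $c$ and $C$ are positive constants
that depend only on $d$ and $k$ and may change from line to line.

\subsection{\textbf{The limiting distribution $\mu$}}
For $\nu=h\mu$, the relative entropy and the Fisher information are
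\[
H(\nu|\mu)=\int h\log h\,\ud\mu,\qquad I(\nu|\mu)=4\int|\nabla\sqrt h|^2\,\ud\mu .
\]
We write $\wW_p$ for the Wasserstein distance of order $p>0$ with respect to $|\cdot|$.

\begin{hyp}[Uniform logarithmic Sobolev inequality]\label{h:lsi}
There is $\alpha\le K$ such that for every $S\subset V$ and every value of $y_{V\setminus S}$, the
conditional law $\varpi=\mu(\,\cdot\,|\,y_{V\setminus S})$ on $\RR^S$ satisfies
$H(\cdot|\varpi)\le\alpha I(\cdot|\varpi)$.
\end{hyp}

This hypothesis concerns only the equilibrium. It implies that each $\varpi$, and in particular
$\mu$, has Gaussian tails and satisfies the Poincar\'e and Talagrand inequalities \cite{BGL,OV}
\begin{equation}\label{eq:PT}
\Var_\varpi(f)\le2K\int|\nabla f|^2\,\ud\varpi,\qquad \wW_2(\nu,\varpi)^2\le4K\,H(\nu|\varpi).
\end{equation}
We translate the coordinates so that $\mu$ has mean zero. Then $\int y_v^2\,\ud\mu\le2K$ for all
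$v$. We abbreviate
\[
D(t)=\tv(\nu_t,\mu),\qquad H(t)=H(\nu_t|\mu),\qquad I(t)=I(\nu_t|\mu),
\]
and put $\tmix^x(\eta)=\inf\{t: D(t)\le\eta\}$. Both $D$ and $H$ are non-increasing.

\subsection{\textbf{Regularization and the relaxation rate $\la$}}
A \textit{test function} is a positive $f\in C^1$ such that $\log f$ and $\nabla f$ are bounded.

\begin{lem}[Regularization uniformly in $N$]\label{lem:reg}
Assume Hypotheses~\ref{h:loc} and~\ref{h:noise}. There are $m=m(k)\ge4$ and
$\tau_0\in[K^{-C},1]$ such that for all $0<\tau\le\tau_0$ and all test functions $f$,
\begin{equation}\label{eq:rlsi}
\frac{|\nabla P_\tau f|^2}{P_\tau f}\le\tau^{-m}\big(P_\tau(f\log f)-P_\tau f\log P_\tau f\big).
\end{equation}
The same holds for $P^*_\tau$.
\end{lem}

We define the \textit{relaxation rate} $\la$ as the largest number in $[0,1]$ such that
\begin{equation}\label{eq:hyper}
\|P_1^*f\|_{L^{1+e^\la(p-1)}(\mu)}\le\|f\|_{L^p(\mu)}\qquad\text{for all }p>1\text{ and all }f.
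\end{equation}

\begin{lem}[Properties of the semigroup]\label{lem:prop}
Assume Hypotheses~\ref{h:loc}--\ref{h:lsi}.
\begin{itemize}
\item[a)] We have $\la\ge K^{-C}$. More precisely, suppose that \eqref{eq:rlsi} holds for $P^*$ at
the time $\tau=1/n$, $n\in\mathbb N$, with $\varrho$ in place of $\tau^{-m}$. Then
$\la\ge\min\{1,n\log(1+1/(\alpha\varrho))\}$.
\item[b)] $H(\nu P_1|\mu)\le e^{-\la}H(\nu|\mu)$ and $\Var_\mu(P_1^*f)\le e^{-\la}\Var_\mu(f)$.
\item[c)] If $H(\nu|\mu)<\infty$ and $0<\tau\le\tau_0$, then
$\tau^mI(\nu P_\tau|\mu)\le H(\nu|\mu)-H(\nu P_\tau|\mu)$.
\item[d)] $H(\nu P_1|\nu'P_1)\le K^C\,\wW_2(\nu,\nu')^2$.
\item[e)] Let $h\le e^E$ be a probability density with respect to $\mu$, where $E\ge1$, and let
$p\ge2$. Then $\|P_s^*h-1\|_{L^p(\mu)}\le(e^5Ep\,e^{-\la s})^{1/2}$ whenever the right-hand side
is at most $1$.
\end{itemize}
\end{lem}

Both lemmas are proved in Appendix~\ref{ap:A}.

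\section{\textbf{The main results}}\label{s:main}

Throughout this section we assume Hypotheses~\ref{h:loc}--\ref{h:lsi}.

\subsection{\textbf{The key estimate}}
Fix $x\in\RR^V$. Let $t_0\ge0$ and $R>0$ be any numbers such that
\begin{equation}\label{eq:R}
\EE\exp\big(\|X_{t_0}\|_\infty/R\big)\le2,\qquad\text{and put}\qquad \Lambda=K+R+\log N+t .
\end{equation}
The main case is $t_0=0$ and $R=1+2\|x\|_\infty$. Other values of $t_0$ are needed only for
Theorem~\ref{th:all}. Recall $\pP$ from \eqref{eq:erf}. It is increasing, and
\begin{equation}\label{eq:P}
|\pP(h)-\pP(h')|\le\sqrt{|h-h'|},\qquad 1-\pP(h)\le e^{-h/4}.
\end{equation}

\begin{prop}\label{prop:key}
Let $t\ge t_0+2$ and $\delta=\Lambda^Ce^{-\la(t-t_0)/(8d)}$. Then
\begin{equation}\label{eq:key}
\pP\big((H(t)-\delta I(t))_+\big)-\delta\ \le\ D(t)\ \le\ \pP(H(t))+\sqrt{\delta I(t)}+\delta .
\end{equation}
\end{prop}

The proof is in Appendix~\ref{ap:B}. By Lemma~\ref{lem:prop}~c), the term $\delta I(t)$ matters only
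while the entropy falls very fast. It can therefore be traded for a small shift in time.

\subsection{\textbf{The first main result: the universal thermalization profile}}

\begin{thm}[\textbf{Universal profile}]\label{th:profile}
There are $c,C>0$, depending only on $d$ and $k$, with the following property. Let $t\ge t_0$ and
$\zeta=\Lambda^Ce^{-c\la(t-t_0)}$. If $\zeta\le1$, then
\[
\erf\Big(\tfrac12\sqrt{H(t+\zeta)}\Big)-\zeta\ \le\ \tv(\nu_t,\mu)\ \le\
\erf\Big(\tfrac12\sqrt{H(t-\zeta)}\Big)+\zeta .
\]
\end{thm}

For bounded $K$ and $\|x\|_\infty$ the theorem applies from a time of order $\log\log N$ on. At
times of order $\log N$ the error $\zeta$ is a negative power of $N$.

Now consider a sequence of systems with $N\to\infty$ and with fixed $d$ and $k$. The quantities
$K$, $\la$ and $x$ may depend on $N$. Define the time scale
\[
\ft_N=\inf\{t\ge0: H(t)\le1\}.
\]
Pinsker's inequality and Lemma~\ref{lem:prop}~b), d) give
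\begin{equation}\label{eq:tN}
\tmix^x(3/4)\le\ft_N\le C\la^{-1}\log(K+N+|x|).
\end{equation}

\begin{cor}[\textbf{Window cutoff thermalization}]\label{cor:window}
Suppose that
\begin{equation}\label{eq:prod}
\frac{\la\,\ft_N}{\log(K+\|x\|_\infty+\log N)}\longrightarrow\infty .
\end{equation}
Then there is total variation cutoff at $\ft_N$ with window $1/\la$. Indeed, for every $r>1$,
\[
\liminf_{N\to\infty}D(\ft_N-r/\la)\ge\pP(e^{r-2}),\qquad
\limsup_{N\to\infty}D(\ft_N+r/\la)\le\pP(e^{2-r}).
\]
If $K$ is bounded, then the window is bounded, and for every $0<p\le2$,
\[
\lim_{r\to-\infty}\liminf_{N\to\infty}\wW_p(\nu_{\ft_N+r},\mu)=\infty,\qquad
\lim_{r\to\infty}\limsup_{N\to\infty}\wW_p(\nu_{\ft_N+r},\mu)=0 .
\]
\end{cor}

The theorem and the corollary are proved in Appendix~\ref{ap:C}.

\begin{rem}
The last display is the $\infty/0$ collapse of \cite{BHP}, with $N\to\infty$ in place of
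$\varepsilon\to0$. If in addition $H(\ft_N+r)$ converges to a continuous function $h(r)$, then
Theorem~\ref{th:profile} gives $D(\ft_N+r)\to\pP(h(r))$. We do not claim that $h$ exists. For small
noise, rotations obstruct a profile in the variable $r$ already for the linear oscillator
\cite[Section~4.2]{BHP}.
\end{rem}

\subsection{\textbf{The second main result: arbitrary initial values}}
The restriction on the size of $x$ disappears for bounded perturbations of Ornstein-Uhlenbeck
systems. The perturbation need not be small.

\begin{hyp}[Bounded nonlinearity]\label{h:bdd}
There is a matrix $\qQ$ such that $\|\qQ\|_\infty\le K$, $\|e^{-\qQ t}\|_\infty\le Ke^{-t/K}$ for
$t\ge0$, and $\|b(y)+\qQ y\|_\infty\le K$ for all $y$.
\end{hyp}

\begin{thm}\label{th:all}
Assume in addition Hypothesis~\ref{h:bdd}, and let $0<\eta<1/2$. There is $C_*=C_*(d,k,K,\eta)$ such
that for every $x\in\RR^V$,
\begin{align*}
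\tmix^x(\eta)-\tmix^x(1-\eta)&\le C_*\log\big(2+\tmix^x(1-\eta)+\log N\big),\\
\tmix^x(1-\eta)&\ge K^{-1}\log\|x\|_\infty-C_* .
\end{align*}
In particular, for fixed $K$, the worst-case distance $\sup_{|x|^2\le N}\tv(\delta_xP_t,\mu)$ has
cutoff at a time of order $\log N$, with a window $O(\log\log N)$.
\end{thm}

The proof is in Appendix~\ref{ap:D}.

\section{\textbf{Physics examples}}\label{s:phys}

In this section constants may depend on the potentials, on $\gamma$, $T$ and $L$, and on the bounds
imposed on the initial data. They do not depend on $N$.

\subsection{\textbf{Anharmonic lattices with sparse heat baths}}\label{ss:sparse}
Consider \eqref{eq:osc} on the box $\Omega=\{0,\dots,n-1\}^d$, with arbitrary $\gamma,T>0$ and
\[
\hH(q,p)=\sum_{v\in\Omega}\Big(\frac{p_v^2}2+U(q_v)\Big)+\sum_{\{u,v\}:\,u\sim v}W(q_v-q_u).
\]
Here $u\sim v$ denotes nearest neighbors, and $U,W$ are even $C^2$ functions with bounded second
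derivatives. Place $q_v$ at the site $2v$ and $p_v$ at the site $2v+e_1$, so that $N=2n^d$. We assume
one of the following.
\begin{itemize}
\item[(a)] $\inf U''>0$ and $W''\ge0$.
\item[(b)] $d=1$, $W$ is a positive multiple of $z^2$, and $U$ is the sum of a uniformly convex function
and a bounded function with bounded derivative. Double wells are allowed.
\end{itemize}
The Gibbs measure $\mu\propto e^{-\hH/T}$ is invariant and has mean zero, and Hypothesis~\ref{h:loc}
holds. The momenta are independent Gaussians, so Hypothesis~\ref{h:lsi} reduces to the positions. In
case (a) it follows from the Bakry-\'Emery criterion \cite{BGL}. In case (b) it is the logarithmic
Sobolev inequality for one-dimensional lattices, which holds at every temperature, uniformly in the
volume and the boundary values \cite{Ze,MN}.

If $\bB=\Omega$, Hypothesis~\ref{h:noise} holds with $k=1$, the parent of $q_v$ being $p_v$. If
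$\inf W''>0$, far fewer baths suffice. Fix any $L\ge2$ and suppose only that
\[
\bB\supset\{v\in\Omega: v_1\equiv0\text{ or }1\pmod L\}.
\]
For $v\in\bB$ put $p_v$ in $V_0$ and $q_v$ in $V_1$. For $v\notin\bB$ with $v_1\equiv j\pmod L$,
$2\le j<L$, put $p_v$ in $V_{2j-2}$ and $q_v$ in $V_{2j-1}$. The parent of $q_v$ is $p_v$, and for
$v\notin\bB$ the parent of $p_v$ is $q_{v-e_1}$. The other momenta on which $q_{v-e_1}$ acts have residue
$j-1$ or $j-2$, so they lie in $V_{<2j-2}$. This verifies Hypothesis~\ref{h:noise} with $k=2L-3$.

Thus Theorem~\ref{th:profile} holds for all these lattices, with $K$ independent of $N$.

Suppose also that $U'(z)-\kappa z$ and $W'(z)-\kappa'z$ are bounded for some $\kappa,\kappa'>0$. Then
Theorem~\ref{th:all} holds too. To see this, let $-\qQ y$ be the drift of the harmonic lattice with
constants $\kappa,\kappa'$ and the same baths. This lattice satisfies
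Hypotheses~\ref{h:loc}--\ref{h:lsi}. The variance bound of Lemma~\ref{lem:prop}~b) holds for $P_1$ by
duality, and on linear functions it gives $|e^{-\qQ t}|\le Ce^{-ct}$. By Lemma~\ref{lem:cone}, the entries
of $e^{-\qQ t}$ at distance greater than $r$ from the diagonal are at most $e^{3Kt-r/K}$. Summing the
smaller of the two bounds over a row gives $\|e^{-\qQ t}\|_\infty\le C'e^{-c't}$.

\subsection{\textbf{Harmonic pinning: a bounded window at a time of order $\log N$}}\label{ss:pin}
Let $U(z)=\kappa z^2/2$ with $\kappa>0$, and let $\bB=\Omega$. We call a sequence of initial values
$x=(q,p)$ \textit{displaced} if $\|x\|_\infty$ is bounded and the average
$n^{-d}\sum_v(q_v,p_v)\in\RR^2$ is bounded away from zero. Any nonzero constant configuration is an
example.

The interaction forces cancel in $Z=n^{-d/2}\sum_v(q_v,p_v)$. Hence, whatever $W$ is, $Z$ is the damped
linear oscillator of \cite[Section~4.2]{BHP}. Its covariance is bounded, and for displaced data
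$|\EE Z_t|\ge c\sqrt N e^{-Ct}$. By Chebyshev's inequality there is $c>0$, independent of $W$, such that
\begin{equation}\label{eq:lower}
D(c\log N)\to1 .
\end{equation}
Together with \eqref{eq:tN} this verifies \eqref{eq:prod}, and we obtain the following.

\begin{cor}\label{cor:pin}
Let $d\ge1$ and $\kappa,\gamma,T>0$, and let $W$ be even, convex and $C^2$ with bounded $W''$. For
displaced initial values, $\ft_N$ is of order $\log N$. There is cutoff at $\ft_N$ with a bounded window,
in total variation and in $\wW_p$ for $0<p\le2$. In the window, Theorem~\ref{th:profile} holds with
$\zeta\le N^{-c}$ for large $N$.
\end{cor}

\subsection{\textbf{The Fermi-Pasta-Ulam-Tsingou lattice}}
Theorem~\ref{th:profile} depends only polynomially on $K$. This lets us truncate forces that are not
Lipschitz.

\begin{thm}\label{th:fput}
Let $d\le3$, $\kappa,\gamma,T,\beta>0$ and $a\ge0$. Consider \eqref{eq:osc} with $\bB=\Omega$,
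\[
U(z)=\frac\kappa2z^2\qquad\text{and}\qquad W(z)=\frac a2z^2+\frac\beta4z^4 .
\]
For displaced initial values there are times $t_N\ge c\log N$ such that
\[
\lim_{r\to-\infty}\liminf_{N\to\infty}D\big(t_N+r\sqrt{\log N}\big)=1,\qquad
\lim_{r\to\infty}\limsup_{N\to\infty}D\big(t_N+r\sqrt{\log N}\big)=0 .
\]
\end{thm}

The proof is in Appendix~\ref{ap:E}. The window $\sqrt{\log N}$ comes from the truncation, and we do not
expect it to be optimal.

\section{\textbf{Conceptual examples and extensions}}\label{s:conc}

\subsection{\textbf{Example: a positive density of baths is not enough}}
Take a pinned harmonic ring whose length is a multiple of $2L$, $L\ge2$, with a single bath at each
multiple of $L$. The normal mode $\sin(\pi v/L)$ vanishes at every bath. It feels neither friction nor
noise, so the system never thermalizes. This is why the baths in Subsection~\ref{ss:sparse} come in
adjacent pairs.

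\subsection{\textbf{Red noise}}
Replace the bath term at $v\in\bB$ in \eqref{eq:osc} by $z_v\,\ud t$, where
$\ud z_v=-(p_v+\gamma z_v)\,\ud t+\sqrt{2\gamma T}\,\ud B_v$. The Gibbs measure of $\hH+\frac12\sum z_v^2$
is invariant. Put the variables $z_v$ in $V_0$, make $z_v$ the parent of $p_v$, and raise all other levels by
one. Then Hypotheses~\ref{h:loc}--\ref{h:lsi} hold as before, and so does Theorem~\ref{th:profile}.

\appendix

\section{Proof of Lemma \ref{lem:reg} and Lemma \ref{lem:prop} (Regularization)}\label{ap:A}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
The drift $b^*$ satisfies $|\nabla b^*|\le K^4$, and $b^*_v=-b_v$ for $v\notin V_0$. So it satisfies
Hypothesis~\ref{h:noise}, and it suffices to treat $P$.

Fix $x$ and $\tau\le1/K$. Let $\QQ$ be the probability measure with density $f(X_\tau)/P_\tau f(x)$. Put
\[
J_s=\nabla b(X_s),\qquad g(s)=\nabla\log P_{\tau-s}f(X_s),\qquad 0\le s\le\tau .
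\]
Let $\Xi_s$ be the Jacobian of the stochastic flow from time $s$ to time $\tau$. The bounded process
$G(s)=\Xi_s^{\top}\nabla\log f(X_\tau)$ solves $G'=-J_s^{\top}G$, and $g(s)$ is its $\QQ$-conditional
expectation given the path up to time $s$. Hence $g(s)+\int_0^sJ^{\top}g$ is a bounded $\QQ$-martingale. By
the Clark-Ocone formula, the density of $\QQ$ is the stochastic exponential of $\int\sigma g\cdot\ud B$.
Girsanov's theorem gives F\"ollmer's identity \cite{Fo}
\begin{equation}\label{eq:foll}
\frac{P_\tau(f\log f)-P_\tau f\log P_\tau f}{P_\tau f}(x)=\frac12\,\EE_\QQ\int_0^\tau|\sigma g(s)|^2\,\ud s .
\end{equation}
We have to bound $|g(0)|^2$ by $\tau^{-m}$ times this quantity.

From now on $t=\tau-s$ is the remaining time, and $g$ and $J$ are evaluated at $s=\tau-t$. Note that
$K\le1/t$. Let $(M_t)$ be a deterministic $C^1$ family of non-negative quadratic forms with $M_0=0$. The
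second order term in It\^o's formula for $M_{\tau-s}(g(s))$ is non-negative. Therefore
\begin{equation}\label{eq:form}
0\le M_\tau(g(0))\le\EE_\QQ\int_0^\tau\mathcal DM_t\,\ud t,\qquad
\mathcal DM_t:=(\partial_tM_t)(g)+2M_t(g,J^{\top}g).
\end{equation}
Put $Y_n=|g_{V_0\cup\dots\cup V_n}|$ and $A_n(a)=\EE_\QQ\int_0^\tau t^aY_n^2\,\ud t<\infty$ for $a\ge0$. The
choice $M_t(g)=t^{a+1}|g|^2$ gives
\begin{equation}\label{eq:top}
\tau^{a+1}|g(0)|^2\le(a+3)A_k(a).
\end{equation}

\textbf{Step 1: from level $n$ to level $n-1$.} Fix $1\le n\le k$. By Hypothesis~\ref{h:noise}, the map
$v\mapsto u(v)$ is injective on $V_n$, and $\partial_{u(v)}b_v$ has a constant sign $\epsilon_v$. Define
\[
\xi=(g_{u(v)})_{v\in V_n},\qquad \chi=(\epsilon_vg_v)_{v\in V_n},
\]
and let $\dot\xi,\dot\chi$ be the same vectors formed from $J^{\top}g$ in place of $g$. Since
$(J^{\top}g)_u=\sum_w\partial_ub_w\,g_w$, Hypothesis~\ref{h:noise} gives
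\[
|\xi|\le Y_{n-1},\qquad |\dot\xi-\Delta\chi|\le Y_{n-1}/t,\qquad |\dot\chi|\le Y_k/t,
\]
where $\Delta$ is diagonal with entries $|\partial_{u(v)}b_v|\in[t,1/t]$. For $j\ge1$ and $a\ge3j+2$ take
$M_t(g)=t^{a-j-1}|\xi-t^j\chi|^2$. With constants depending on $a$ and $j$,
\begin{align*}
t^{-(a-j-1)}\mathcal DM_t
&=\frac{a-j-1}t|\xi-t^j\chi|^2+2\big\langle\xi-t^j\chi,\ \dot\xi-t^j\dot\chi-jt^{j-1}\chi\big\rangle\\
&\le-2t^{j+1}|\chi|^2+\frac2tY_{n-1}Y_k+\frac Ct(Y_{n-1}+t^jY_k)^2\\
&\le-2t^{j+1}|\chi|^2+\frac Ct\big(t^{-2j}Y_{n-1}^2+t^{2j}Y_k^2\big).
\end{align*}
As $Y_n^2=Y_{n-1}^2+|\chi|^2$, inequality \eqref{eq:form} yields
\begin{equation}\label{eq:rec}
A_n(a)\le C\big(A_{n-1}(a-3j-2)+A_k(a+j-2)\big).
\end{equation}

\textbf{Step 2: iteration.} Let $m_0=11(4^k-1)/3$ and $a_k=m_0$. For $n=k,\dots,1$ put $j_n=m_0+3-a_n$ and
$a_{n-1}=a_n-3j_n-2$. Then $a_n+j_n-2=m_0+1$. Moreover $m_0-a_{n-1}=4(m_0-a_n)+11$, so that $a_0=0$.
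Applying \eqref{eq:rec} $k$ times, we obtain
\[
A_k(m_0)\le C\big(A_0(0)+A_k(m_0+1)\big)\le CA_0(0)+C\tau A_k(m_0).
\]
For $\tau\le1/(2C)$ the last term is absorbed. By \eqref{eq:top}, $|g(0)|^2\le C\tau^{-m_0-1}A_0(0)$. Finally,
$A_0(0)$ is at most $2K^2$ times \eqref{eq:foll}. This proves \eqref{eq:rlsi} with $m=m_0+4$ for
$\tau\le1/(CK)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prop}]
Let $P$ be $P_\tau$ or $P_\tau^*$, and suppose that it satisfies \eqref{eq:rlsi} with constant $\varrho$. For a
test function $f$ and $\theta>0$ put $\phi_\theta=\theta^{-1}\log P(f^\theta)$. Applied to $f^\theta$, the
inequality reads
\begin{equation}\label{eq:HJ}
\partial_\theta\phi_\theta\ge|\nabla\phi_\theta|^2/\varrho .
\end{equation}

a) Let $q=q(\theta)=p+(p-\theta)/(\alpha\varrho)$ for $1\le\theta\le p$, and let $F=e^{q\phi_\theta}$. By
Hypothesis~\ref{h:lsi}, $\Ent_\mu F\le\alpha q^2\int F|\nabla\phi_\theta|^2\ud\mu$. With \eqref{eq:HJ} this gives
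\[
\frac{\ud}{\ud\theta}\log\|e^{\phi_\theta}\|_{L^q(\mu)}
=\frac1{\int F\,\ud\mu}\Big(-\frac{\Ent_\mu F}{\alpha\varrho q^2}+\int F\,\partial_\theta\phi_\theta\,\ud\mu\Big)\ge0 .
\]
Comparing $\theta=1$ with $\theta=p$ we get $\|Pf\|_{q(1)}\le\|f\|_p$, where
$q(1)-1=(p-1)(1+1/(\alpha\varrho))$. This extends to all $f$ by density and positivity. Iterating it $n$ times
proves the second claim. The first follows with $n=\lceil1/\tau_0\rceil$ and $\varrho=n^m$.

b) For a test function $h$ with $\int h\,\ud\mu=1$, differentiate \eqref{eq:hyper} at $p=1$. This gives the
entropy bound. A density of finite entropy is an $L^1$ limit of such functions with convergent entropies, so the
general case follows by lower semicontinuity. For the variance, apply \eqref{eq:hyper} to $1+\epsilon f$ with $f$
bounded and centered, and expand to second order in $\epsilon$.

c) Integrate \eqref{eq:rlsi} for $P^*_\tau$ against $\mu$. The same approximation applies, since $H$ and $I$ are
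lower semicontinuous.

d) By \eqref{eq:HJ}, the derivative of $\theta\mapsto\phi_\theta(y+\theta(y'-y))$ is at least
$-\varrho|y-y'|^2/4$. Integration over $(0,1]$ gives $P\log f(y)\le\log Pf(y')+\varrho|y-y'|^2/4$. By the
variational formula for the entropy, $H(\delta_yP_{\tau_0}|\delta_{y'}P_{\tau_0})\le K^C|y-y'|^2$. Now use the joint
convexity of $H$ and its monotonicity under $P_{1-\tau_0}$.

e) We have $\|h\|_{1+1/E}\le e$. By \eqref{eq:hyper}, the $L^2$ norm is at most $e$ after
$n_1=\lceil\la^{-1}\log E\rceil$ units of time. Also $P^*_{n_2}$ is a contraction from $L^2$ to $L^p$ for
$n_2=\lceil\la^{-1}\log p\rceil$. The assumption implies $s\ge n_1+n_2$. Using b) during the remaining time, we get
$\|P_s^*h-1\|_p\le e\cdot e^{-\la(s-n_1-n_2-1)/2}$, which gives the claim.
\end{proof}

\section{Proof of Proposition \ref{prop:key} (The key estimate)}\label{ap:B}

We start with three auxiliary lemmas. The first is the usual bound on the speed of propagation.

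\begin{lem}\label{lem:cone}
Let $b$ be any $C^1$ vector field whose Jacobian has norm and range at most $K$. Let $Y$ solve
$Y_t=w_t+\int_0^tb(Y_s)\,\ud s$ for a continuous input $w$, and let $Y'$ be the solution for the input $w'$. Let
$S\subset V$, and let $S^+$ be the set of sites within distance $r$ of $S$. Then
\[
|(Y_t-Y'_t)_S|\le e^{Kt}\sup_{s\le t}|(w_s-w'_s)_{S^+}|+e^{3Kt-r/K}\sup_{s\le t}|w_s-w_s'| .
\]
\end{lem}

\begin{proof}
We have $Y-Y'=\sum_{n\ge0}\mathcal J^n(w-w')$, where $(\mathcal Jf)_t=\int_0^t\bar J_sf_s\,\ud s$ and $\bar J_s$ is the
average of $\nabla b$ over the segment from $Y'_s$ to $Y_s$. The operator $\mathcal J^n$ has norm at most $(Kt)^n/n!$ and
range at most $nK$. So the part of $w-w'$ outside $S^+$ contributes on $S$ only for $n\ge r/K$. Finally,
$\sum_{n\ge r/K}(Kt)^n/n!\le e^{eKt-r/K}$.
\end{proof}

Let $H_0$ and $I_0$ be the entropy and the Fisher information relative to Lebesgue measure.

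\begin{lem}\label{lem:cont}
Let $\rho,\rho'$ be laws on $\RR^A$, $A\subset V$, with finite second moments and $I_0(\rho),I_0(\rho')\le F$. Then
\[
|H_0(\rho)-H_0(\rho')|\le\sqrt F\,\wW_2(\rho,\rho'),\qquad \tv(\rho,\rho')^2\le2\sqrt{NF}\,\wW_2(\rho,\rho').
\]
\end{lem}

\begin{proof}
The first bound is the HWI inequality for Lebesgue measure, which expresses the displacement convexity of $H_0$; see
\cite{OV} and \cite[Chapter~10]{AGS}. For the second, a translation by $z$ moves $\rho$ and $\rho'$ by at most
$|z|\sqrt F/2$ in total variation. Hence convolution with a centered Gaussian of covariance $\epsilon^2\mathrm{Id}$ moves
each of them by at most $\epsilon\sqrt{NF}/2$. The two convolutions are at distance at most
$\wW_2(\rho,\rho')/(2\epsilon)$. Optimize over $\epsilon$.
\end{proof}

The next lemma is a quantitative form of the Gaussian approximation for products in \cite{LS2}, with an $L^p$ bound in
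place of an $L^\infty$ bound.

\begin{lem}\label{lem:product}
Consider at most $N$ pairs of probability measures $\mu_j$ and $\rho_j=(1+g_j)\mu_j$. Suppose that
$\|g_j\|_{L^p(\mu_j)}\le\eta/e$ for some $p\ge\max\{2,\log N\}$. Then $\hat\rho=\bigotimes\rho_j$ and
$\hat\mu=\bigotimes\mu_j$ satisfy
\[
\big|\tv(\hat\rho,\hat\mu)-\pP(H(\hat\rho|\hat\mu))\big|\le C\sqrt\eta .
\]
\end{lem}

\begin{proof}
We may assume that $\eta$ is small. For $i=1,2$ we have
$\int_{|g_j|>\eta}|g_j|^i\,\ud\mu_j\le\eta^ie^{-p}\le\eta^i/N$. Replace $g_j$ by $g_j\mathbf 1_{|g_j|\le\eta}$ minus its
mean. This changes $\hat\rho$ by at most $\eta$ in total variation. It changes $H(\hat\rho|\hat\mu)$ by at most $2\eta$,
because $(1+z)\log(1+z)-z$ lies between $0$ and $z^2$ and is $1$-Lipschitz on $[-\frac12,\frac12]$. By \eqref{eq:P} we may
therefore assume $|g_j|\le2\eta$.

Put $s^2=\sum_j\int g_j^2\,\ud\mu_j$ and $\mathcal L=\sum_j\log(1+g_j)$. Under both product measures the summands are
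independent and of size $O(\eta)$. By Taylor's formula, up to factors $1+O(\eta)$, the mean of $\mathcal L$ is $-s^2/2$
under $\hat\mu$ and $s^2/2$ under $\hat\rho$, and its variance is $s^2$ under both. In particular
$H(\hat\rho|\hat\mu)=\frac12s^2(1+O(\eta))$. If $s\le\sqrt\eta$, both terms in the claim are $O(\sqrt\eta)$, by Pinsker's
inequality and \eqref{eq:P}. Otherwise the Berry-Esseen theorem gives
\[
\tv(\hat\rho,\hat\mu)=\hat\rho(\mathcal L>0)-\hat\mu(\mathcal L>0)
=\erf\big(s/\sqrt8\big)+O(\eta+\eta/s)=\pP(H(\hat\rho|\hat\mu))+O(\sqrt\eta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Write $\nu=\nu_t$, and put
\[
s=t-t_0,\qquad r=\lceil4\Lambda^5\rceil,\qquad n=\lceil e^{\la s/(2d)}\rceil\ge2 .
\]
We call a quantity \textit{moderate} if it is at most $e^{C\Lambda}$, and \textit{negligible} if it is at most
$e^{C\Lambda-c\Lambda^2}$. The numbers $N$, $K$, $R$ and $t$ are moderate. Negligible quantities stay negligible under
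square roots and under multiplication by moderate ones. They are at most $Ce^{-\Lambda}\le Ce^{-\la s}$.

We first record a priori bounds. Since $\int\nabla\Phi\,\ud\mu=0$, we have $|\nabla\Phi(y)|\le K(|y|+\sqrt{2KN})$. Let
$\rho$ be a law with moderate second moment. As $s\ge2$, Lemma~\ref{lem:prop}~d) and c) show that $H(\rho P_s|\mu)$ and
$I(\rho P_s|\mu)$ are moderate. By \eqref{eq:PT}, the second moment of $\rho P_s$ is moderate, and then so is
$I_0(\rho P_s)$. These last two bounds pass to all marginals. By \eqref{eq:R} this applies to $\nu=\nu_{t_0}P_s$. In
particular,
\begin{equation}\label{eq:apriori}
H(t)\le e^{C\Lambda}.
\end{equation}

\textbf{Step 1: erasing corridors.} For $0\le j<n$ let $\Gamma_j$ be the set of those $v\in V$ for which
$\lfloor v_i/(2r)\rfloor\equiv j\pmod n$ for some $i\le d$. Each site belongs to at most $d$ of these sets. Write
$\nu=h\mu$. Then one of the sets, call it $\Gamma$, satisfies
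$4\sum_{v\in\Gamma}\int(\partial_v\sqrt h)^2\,\ud\mu\le dI(t)/n$. Let $A=V\setminus\Gamma$. The chain rule for the entropy
and Hypothesis~\ref{h:lsi} on $\Gamma$ give
\begin{equation}\label{eq:chain}
0\le H(t)-H(\nu_A|\mu_A)=\int H\big(\nu(\cdot|y_A)\,\big|\,\mu(\cdot|y_A)\big)\,\nu_A(\ud y_A)\le\frac{Kd}n\,I(t).
\end{equation}
The integral is the entropy of $\nu$ relative to $\nu_A(\ud y_A)\mu(\ud y_\Gamma|y_A)$. The latter measure is at distance
$\tv(\nu_A,\mu_A)$ from $\mu$. By Pinsker's inequality,
\begin{equation}\label{eq:tvA}
\tv(\nu_A,\mu_A)\le D(t)\le\tv(\nu_A,\mu_A)+\sqrt{KdI(t)/n}.
\end{equation}
In view of \eqref{eq:chain} and \eqref{eq:tvA}, it suffices to prove
\begin{equation}\label{eq:goal}
\big|\tv(\nu_A,\mu_A)-\pP(H(\nu_A|\mu_A))\big|\le\Lambda^Ce^{-\la s/8}.
\end{equation}
We may assume $A\ne\emptyset$. The set $A$ is a union of blocks $S$ at mutual distance greater than $2r$. Their
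$r$-neighborhoods $S^+$ are disjoint, and $|S^+|\le(2rn)^d\le\Lambda^Ce^{\la s/2}$.

\textbf{Step 2: the blocks are almost independent under $\nu$.} Let $X^S$ solve \eqref{eq:sde} from $x$ with the noise
switched off outside $S^+$. These processes are independent. By Lemma~\ref{lem:cone} and Doob's inequality,
$\EE|(X_t-X_t^S)_S|^2\le4K^2Nt\,e^{6Kt-2r/K}$, which is negligible. Comparing both measures below with the joint law of the
vectors $(X^S_t)_S$, we find that
\begin{equation}\label{eq:indep}
\wW_2\Big(\nu_A,\bigotimes_S\nu_S\Big)\ \text{ is negligible}.
\end{equation}

\textbf{Step 3: the blocks are almost independent under $\mu$.} We identify marginals of $\mu$ with their densities. Put
$\hat\mu=\bigotimes_S\mu_S$ and $\psi=\log(\mu_A/\hat\mu)$. We claim that
\begin{equation}\label{eq:psi}
|\nabla\log\mu_A(y)|\le e^{C\Lambda}(1+|y|),\qquad |\psi(y)|\le e^{C\Lambda-c\Lambda^2}(1+|y|^2).
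\end{equation}
The Gaussian tails of the conditional laws justify differentiation under the integral sign. For $v,w\in A$ and
$\varpi=\mu(\cdot|y_A)$ we get
\[
\partial_v\log\mu_A=-\int\partial_v\Phi\,\ud\varpi,\qquad
\partial_w\partial_v\log\mu_A=-\int\partial_w\partial_v\Phi\,\ud\varpi+\Cov_\varpi(\partial_v\Phi,\partial_w\Phi).
\]
By \eqref{eq:PT} the second derivatives are bounded by $K+2K^3$. Since $\nabla\log\mu_A$ has mean zero under $\mu_A$, the
first bound in \eqref{eq:psi} follows.

Let $v$ and $w$ lie in different blocks. Then $\partial_w\partial_v\Phi=0$. The functions $f=\partial_v\Phi$ and
$g=\partial_w\Phi$ are $K$-Lipschitz and depend on sets of sites at distance greater than $r$. Let $(T_u)$ be the reversible
diffusion semigroup of $\varpi$ on $\RR^\Gamma$, with drift $-\nabla_\Gamma\Phi$ and noise $\sqrt2\,\ud B$. Then
\[
\Cov_\varpi(f,g)=\int_0^{\Lambda^3}\!\!\int\langle\nabla_\Gamma f,\nabla_\Gamma T_ug\rangle\,\ud\varpi\,\ud u
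+\Cov_\varpi(f,T_{\Lambda^3}g).
\]
By Lemma~\ref{lem:cone} the integrand is at most $K^2e^{3K\Lambda^3-r/K}$ in absolute value. By \eqref{eq:PT} the last term
is at most $2K^3e^{-\Lambda^3/(2K)}$ in absolute value. So $|\partial_w\partial_v\log\mu_A|$ is negligible, uniformly in $y$.

Let $Y$ have law $\mu$. For $v\in S$, the tower property gives
$\partial_v\log\mu_S(y_S)=\EE[\partial_v\log\mu_A(Y_A)\,|\,Y_S=y_S]$. Therefore
\[
|\partial_v\psi(y)|\le e^{C\Lambda-c\Lambda^2}\big(|y|+F(y_S)\big),\qquad
F(y_S):=\EE\big[\,|Y_{V\setminus S}|\ \big|\ Y_S=y_S\big].
\]
The partial derivatives of $F$ are conditional covariances, bounded by $2K^2$ thanks to \eqref{eq:PT}, and
$\EE F(Y_S)\le\sqrt{2KN}$. Hence $F(y_S)\le e^{C\Lambda}(1+|y|)$. This proves the second bound in \eqref{eq:psi} for
$\psi-\psi(0)$. Finally $\int\psi\,\ud\hat\mu\le0\le\int\psi\,\ud\mu_A$, so $|\psi(0)|$ is negligible. This proves
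\eqref{eq:psi}.

\textbf{Step 4: each block is close to equilibrium.} Fix a block $S$. Let $\varphi$ be the standard Gaussian density on
$\RR^{S^+}$. For $z\in\RR^{S^+}$,
\[
\mu_{S^+}(z)=\int\varphi(y_{S^+})\,e^{\Phi(y)-\Phi(z,\,y_{V\setminus S^+})}\,\mu(\ud y).
\]
The exponent is at least $\langle\nabla_{S^+}\Phi(y),y_{S^+}-z\rangle-\frac K2|y_{S^+}-z|^2$. We have
$\int\partial_v\Phi\,\ud\mu=0$ and $\int y_v\partial_v\Phi\,\ud\mu=1$. So Jensen's inequality gives
\begin{equation}\label{eq:dens}
\log\mu_{S^+}(z)\ge-K|z|^2-2K^2|S^+| .
\end{equation}

Let $Z=X_{t_0}$ if $\|X_{t_0}\|_\infty\le Rr$, and $Z=0$ otherwise. Given $X_{t_0}$, and independently of the later noise,
sample $\tilde X_{t_0}$ from $\mu$ conditioned on $\{y:\|(y-Z)_{S^+}\|_\infty\le e^{-r}\}$. By \eqref{eq:dens}, the law of
$\tilde X_{t_0}$ has density at most $e^E$ with respect to $\mu$, where $E=\Lambda^Ce^{\la s/2}$. By \eqref{eq:PT} its second
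moment is moderate. By \eqref{eq:R},
\[
\EE|(\tilde X_{t_0}-X_{t_0})_{S^+}|^2\le e^{C\Lambda-r/2}.
\]
Run $\tilde X$ from time $t_0$ to time $t$ with the same noise as $X$, and let $\rho^S$ be the law of $(\tilde X_t)_S$. By
Lemma~\ref{lem:cone}, $\wW_2(\rho^S,\nu_S)$ is negligible. By the a priori bounds, the second moment of $\rho^S$ and
$I_0(\rho^S)$ are moderate.

We may assume $e^5E\Lambda e^{-\la s}\le1$, since otherwise \eqref{eq:goal} is trivial. Lemma~\ref{lem:prop}~e) with
$p=\Lambda$ and the conditional Jensen inequality give
\begin{equation}\label{eq:Lp}
\Big\|\frac{\ud\rho^S}{\ud\mu_S}-1\Big\|_{L^\Lambda(\mu_S)}\le\Lambda^Ce^{-\la s/4}.
\end{equation}

\textbf{Step 5: conclusion.} Let $\hat\rho=\bigotimes_S\rho^S$. By \eqref{eq:indep} and Step~4, $\wW_2(\nu_A,\hat\rho)$ is
negligible. Both measures have moderate second moments and moderate $I_0$. By Lemma~\ref{lem:cont}, $\tv(\nu_A,\hat\rho)$ is
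negligible. By \eqref{eq:psi} and Pinsker's inequality, so is $\tv(\mu_A,\hat\mu)$. Moreover,
\[
H(\nu_A|\mu_A)-H(\hat\rho|\hat\mu)
=\big(H_0(\nu_A)-H_0(\hat\rho)\big)-\int\log\mu_A\,\ud(\nu_A-\hat\rho)-\int\psi\,\ud\hat\rho .
\]
The first term is negligible by Lemma~\ref{lem:cont}. The second is negligible by the gradient bound in \eqref{eq:psi}, used
along an optimal coupling. The third is negligible by the bound on $\psi$. By \eqref{eq:P}, it thus suffices to prove
\eqref{eq:goal} for the pair $(\hat\rho,\hat\mu)$. This follows from \eqref{eq:Lp} and Lemma~\ref{lem:product}.
\end{proof}

\section{Proof of Theorem \ref{th:profile} and Corollary \ref{cor:window} (Profile and window)}\label{ap:C}

\begin{proof}[Proof of Theorem~\ref{th:profile}]
Let $\delta=\Lambda^Ce^{-\la(t-t_0)/(8d)}$, where $C$ is twice the constant of Proposition~\ref{prop:key}. Put
\[
\tau=\delta^{1/(2m)},\qquad \zeta=\Lambda^{C'}\delta^{1/(4m)},
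\]
with $C'$ large. If $\zeta\le1$, then $t\ge t_0+3$, $\delta\le1$ and $\tau\le\min\{\tau_0,\zeta\}$. Since
$\Lambda+1\le\Lambda^2$, the inequalities \eqref{eq:key} hold with this $\delta$ at all times in $[t,t+1]$.
Lemma~\ref{lem:prop}~c) gives
\begin{equation}\label{eq:diss}
\delta I(s+\tau)\le\sqrt\delta\,\big(H(s)-H(s+\tau)\big),\qquad s\ge t_0+1 .
\end{equation}

\textit{The upper bound.} If $H(t-\tau)\le\delta^{-1/4}$, then $\delta I(t)\le\delta^{1/4}$, and \eqref{eq:key} gives
$D(t)\le\pP(H(t))+2\delta^{1/8}$. Otherwise \eqref{eq:P} gives $D(t)\le1\le\pP(H(t-\tau))+4\delta^{1/4}$. In both cases
$D(t)\le\pP(H(t-\zeta))+\zeta$.

\textit{The lower bound.} We may assume $D(t)+\delta<1$. Define $h_*$ by $\pP(h_*)=D(t)+\delta$. As $D$ is non-increasing,
\eqref{eq:key} shows that $H(s)\le h_*+\delta I(s)$ for $s\in[t,t+1]$. Let $t\le s\le t+1-\tau$. By \eqref{eq:diss} we get
$H(s+\tau)-h_*\le H(s)-H(s+\tau)$, that is,
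\[
H(s+\tau)-h_*\le\tfrac12\big(H(s)-h_*\big).
\]
We have $H(t)\le e^{C\Lambda}$ by \eqref{eq:apriori}, and $\delta\ge e^{-\Lambda}$. So $j\le C\Lambda$ steps suffice to reach
$H(t+j\tau)\le h_*+\delta$. For $C'$ large, $j\tau\le\zeta\le1$, so these steps stay in $[t,t+1]$. By \eqref{eq:P},
\[
\pP(H(t+\zeta))\le D(t)+\delta+\sqrt\delta\le D(t)+\zeta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:window}]
Take $t_0=0$, $R=1+2\|x\|_\infty$ and $t=\ft_N\pm r/\la$. By Lemma~\ref{lem:prop}~a),
$\log(1+t)\le C\log K+\log(1+\la t)$. So \eqref{eq:prod} gives $\log\Lambda=o(\la t)$, and $\zeta\to0$. By
Lemma~\ref{lem:prop}~b) and the definition of $\ft_N$,
\[
H(\ft_N+u)\le e^{-\la(u-1)},\qquad H(\ft_N-u)\ge e^{\la(u-1)},\qquad 0<u\le\ft_N .
\]
Inserting $u=r/\la-\zeta$ into Theorem~\ref{th:profile} proves the first claim.

Let $K$ be bounded. Then $\la$ is bounded below. The limit for $r\to\infty$ follows from the entropy bound, \eqref{eq:PT} and
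Jensen's inequality. Suppose next that $\wW_p(\nu_t,\mu)\le a$. Under an optimal coupling, the two points are within a distance
$a'=a'(a,p)$ with probability at least $1/2$. Lemma~\ref{lem:prop}~d) and the Bretagnolle-Huber inequality
$\tv\le1-\frac12e^{-H}$ then give $D(t+1)\le1-\frac14\exp(-K^Ca'^2)$. By the first claim, this is false at $t=\ft_N+r$ once $r$ is
sufficiently negative and $N$ is large.
\end{proof}

\section{Proof of Theorem \ref{th:all} (Arbitrary initial values)}\label{ap:D}

Here constants depend on $d$, $k$, $K$ and $\eta$. By variation of constants and Hypothesis~\ref{h:bdd},
\[
\|X_t-e^{-\qQ t}x-\mathcal O_t\|_\infty\le K^3,\qquad \mathcal O_t=\int_0^te^{-\qQ(t-s)}\sigma\,\ud B_s .
\]
The coordinates of $\mathcal O_t$ are centered Gaussians of variance at most $K^5$.

Let $t_0=\tmix^x(1-\eta)+1$, so that $D(t_0)\le1-\eta$. Apply Chebyshev's inequality, under $\nu_{t_0}$ and under $\mu$, to a
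coordinate where $e^{-\qQ t_0}x$ is largest in absolute value. This gives $D(t_0)\ge1-C\|e^{-\qQ t_0}x\|_\infty^{-2}$. Hence
$\|e^{-\qQ t_0}x\|_\infty\le C$. It follows that $\|x\|_\infty\le Ce^{Kt_0}$, which is the second inequality of the theorem.

It also follows that $\EE\exp\|X_{t_0}\|_\infty\le CN$. By Jensen's inequality, \eqref{eq:R} holds with $R=C\log N$. Take
$t=t_0+C\log(2+t_0+\log N)$, with $C$ so large that $\zeta\le\eta/2$. Theorem~\ref{th:profile} gives
\[
\pP(H(t+1))\le D(t)+\eta/2\le1-\eta/2 ,
\]
so $H(t+1)\le C$. By Lemma~\ref{lem:prop}~b) and Pinsker's inequality, $D(t+C')\le\eta$. This is the first inequality.

Finally, the supremum of $\tmix^x(1-\eta)$ over $|x|^2\le N$ is at least $(2K)^{-1}\log N-C$, because $\|x\|_\infty=\sqrt N$ is
allowed. It is at most $C\log N$ by Lemma~\ref{lem:prop}~b), d). Taking suprema in the first inequality gives the last claim. \qed

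\section{Proof of Theorem \ref{th:fput} (The FPUT lattice)}\label{ap:E}

Let $\Theta=C_1\sqrt{\log N}$, with $C_1$ chosen below. Constants are as in Section~\ref{s:phys} and do not depend on $C_1$. Define
the truncated potential by
\[
\tilde W''=\min\{W'',\Theta\},\qquad \tilde W(0)=\tilde W'(0)=0 .
\]
It is even and convex, $\tilde W\le W$, and $\tilde W=W$ on the interval $\{W''\le\Theta\}$. Moreover $\tilde W(z)\le z\tilde W'(z)$
and $\tilde W'^2\le2\Theta\tilde W$. The truncated lattice satisfies Hypotheses~\ref{h:loc}--\ref{h:lsi} with $k=1$, $K=C\Theta$ and
$\alpha\le C$. Steps~1 and~2 concern this lattice.

\textbf{Step 1: cutoff for the truncated lattice.} We improve the bound on $\la$. In the notation of Appendix~\ref{ap:A},
\[
(J^{\top}g)_p=g_q-\gamma g_p,\qquad |(J^{\top}g)_q|\le C\Theta|g_p| .
\]
Take $M_t(g)=t|g_p-\frac t4g_q|^2+t|g_p|^2$. For $t\le\tau:=1/\lceil\sqrt\Theta\,\rceil$ we have $t^2\Theta\le1$, and so
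\[
\mathcal DM_t\le-\tfrac5{16}t^2|g_q|^2+C|g_p|\big(|g_p|+t|g_q|\big)\le C|g_p|^2 .
\]
Also $M_\tau(g)\ge c\tau^3|g|^2$. By \eqref{eq:foll} and \eqref{eq:form}, inequality \eqref{eq:rlsi} holds at time $\tau$ with constant
$\varrho=C\tau^{-3}$. The same is true for $P^*$, which is conjugate to $P$ by $p\mapsto-p$. Lemma~\ref{lem:prop}~a) gives
$\la\ge c/\Theta$.

By \eqref{eq:lower} and \eqref{eq:tN}, $c\log N\le\ft_N\le C\Theta\log N$. Thus \eqref{eq:prod} holds. By Corollary~\ref{cor:window},
the truncated lattice satisfies the assertion of the theorem with $t_N=\ft_N$.

\textbf{Step 2: the truncation is not reached.} We use a localized energy, in the spirit of \cite{LLL}. Put
\[
\mathsf e_v=\tfrac14p_v^2+\tfrac14(p_v+\gamma q_v)^2+\tfrac\kappa2q_v^2+\tfrac12\sum_{u\sim v}\tilde W(q_v-q_u).
\]
If $\aA$ is the generator, a direct computation gives
\[
\aA\mathsf e_v=\gamma T-\tfrac\gamma2(p_v^2+\kappa q_v^2)-\tfrac\gamma4\sum_{u\sim v}(q_v-q_u)\tilde W'(q_v-q_u)-\sum_{u\sim v}j_{vu},
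\]
where
\[
j_{vu}=\tfrac12\tilde W'(q_v-q_u)\big(p_v+p_u+\tfrac\gamma2(q_v+q_u)\big).
\]
We have $j_{vu}=-j_{uv}$ and $|j_{vu}|\le C\sqrt\Theta\,(\mathsf e_u+\mathsf e_v)$. For $o\in\Omega$ and $\ell\ge1$ let
$\eE=\sum_ve^{-\mathrm{dist}(v,o)/\ell}\,\mathsf e_v$. Summation by parts gives
\[
\aA\eE\le C\ell^d-\big(c-C\sqrt\Theta/\ell\big)\eE,\qquad |\sigma\nabla\eE|^2\le C\eE .
\]
Take $\ell$ to be a large constant times $\sqrt\Theta$. For a small constant $\theta>0$ we obtain
\[
\aA e^{\theta\eE}\le\theta(C\ell^d-c\eE)\,e^{\theta\eE}\le e^{C'\ell^d}.
\]
Since $\|x\|_\infty$ is bounded, $\eE(x)\le C\ell^d$. By Dynkin's formula,
\[
\PP\Big(\sup_{t\le N}\eE(X_t)\ge y\Big)\le(1+N)\,e^{C\ell^d-\theta y}.
\]
Call a configuration bad if $W''(q_v-q_u)\ge\Theta$ on some bond. If this bond contains $o$ and $N$ is large, then $\eE\ge c\Theta^2$.
As $d\le3$, we have $\ell^d=O(\Theta^{3/2})=o(\Theta^2)$. Choose $C_1$ so that $\theta c\Theta^2\ge4\log N$, and sum over $o$. The
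probability of visiting a bad configuration up to time $N$ tends to zero.

\textbf{Step 3: removing the truncation.} By Step~2 and pathwise uniqueness, the original and the truncated dynamics agree on $[0,N]$
with probability tending to one. Let $\tilde\mu$ be the truncated Gibbs measure. By Step~1, the truncated process at time $N$ is within
$o(1)$ of $\tilde\mu$ in total variation. So by Step~2 the $\tilde\mu$-probability of the bad configurations tends to zero. The original
Gibbs measure $\mu$ is obtained from $\tilde\mu$ by a weight that is at most $1$ and equals $1$ outside the bad set, followed by
normalization. Hence $\tv(\mu,\tilde\mu)\to0$. The two distances to equilibrium therefore differ by $o(1)$, uniformly on $[0,N]$, and the
theorem follows from Step~1. \qed

\end{document}
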